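\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1.4in, centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ml}{\mathcal{M}_{lac}}

\title{A short proof of the bounds for the lacunary bilinear spherical maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Borges and Foster that, in dimension $d\geq 2$, the lacunary bilinear spherical maximal function maps $L^p\times L^q$ to $L^r$ whenever $p,q>1$ and $1/r=1/p+1/q$. Dividing by a maximal function of one input turns the problem into a linear one on $L^p$, and the scales are then summed by telescoping. The tools are the Hardy--Littlewood maximal theorem, Plancherel's theorem with the Fourier decay of the sphere, and the Marcinkiewicz theorem. No Littlewood--Paley inequality, Calder\'on--Zygmund decomposition, bootstrap, or bilinear interpolation is needed. As a supplement, we combine the method with the estimates of Stein and Bourgain to obtain weak type bounds on $L^p\times L^1$ for every $p>1$.
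\end{abstract}

\noindent\textbf{Keywords.} Bilinear spherical average, lacunary maximal function, truncated maximal function, telescoping sum

\section{Introduction and main results}

For $d\geq 2$ and $t>0$, the spherical average of a function $f$ on $\R^d$ is
$$A_tf(x)=\int_{S^{d-1}}f(x-t\omega)\,d\sigma_{d-1}(\omega).$$
By theorems of Stein \cite{stein} for $d\geq 3$ and Bourgain \cite{bourgain} for $d=2$, the maximal function $\mathcal{S}f=\sup_{t>0}|A_tf|$ is bounded on $L^p$ exactly when $p>\frac{d}{d-1}$. If only dyadic radii are allowed, the range widens to all $p>1$, a result of C. Calder\'on \cite{calderon} and of Coifman and Weiss \cite{CW}.

This article concerns the bilinear averages and their lacunary maximal function,
\begin{gather*}
\A_t(f,g)(x)=\int_{S^{2d-1}}f(x-ty)g(x-tz)\,d\sigma(y,z),\\
\Ml(f,g)(x)=\sup_{l\in\Z}|\A_{2^{-l}}(f,g)(x)|.
\end{gather*}
The supremum over all $t>0$ was introduced in \cite{GGIPS}. After several partial results, including those of Heo, Hong and Yang \cite{HHY}, Jeong and Lee \cite{JL} dominated it by $Mf\cdot\mathcal{S}|g|$, where $M$ is the Hardy--Littlewood maximal operator. They deduced the H\"older bounds for $p,q>1$ under the necessary condition $r>\frac{d}{2d-1}$. For $\Ml$ all exponents $p,q>1$ are allowed. This is due to Christ and Zhou \cite{CZ} when $d=1$, and for $d\geq2$ it is the main theorem of Borges and Foster \cite[Theorem 1]{BF}, which we reprove here in full.

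\begin{thm}[The Borges--Foster bounds]\label{main}
Let $d\geq2$, $1<p,q\leq\infty$ and $\frac1r=\frac1p+\frac1q$. Then
\begin{equation}\label{mainbound}
\|\Ml(f,g)\|_r\lesssim\|f\|_p\|g\|_q.
\end{equation}
On each of $L^1\times L^\infty$ and $L^\infty\times L^1$, the operator $\Ml$ is bounded into $L^{1,\infty}$ but not into $L^1$.
\end{thm}

The difficulty lies in the range $r<1$. The proof in \cite{BF} decomposes both inputs in frequency and interpolates an $L^2\times L^2\to L^1$ decay estimate with the $L^1\times L^1\to L^{1/2}$ bound of Iosevich, Palsson and Sovine \cite{IPS}. To combine the scales it follows \cite{HHY}: two vector-valued bilinear estimates with quasi-Banach targets are interpolated, the Littlewood--Paley inequality is applied, and the unknown norm of a truncated maximal operator is absorbed by a bootstrap. Later work treats multilinear averages \cite{CLS,Gao}, other dilation sets \cite{CSS}, the Heisenberg group \cite{GS} and sparse bounds \cite{CDY}.

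We avoid the range $r<1$ altogether by proving an estimate on $L^p$. The bound \eqref{mainbound} follows from it by H\"older's inequality.

\begin{thm}[Bounds for the normalized maximal function]\label{normalized}
Let $d\geq2$ and $1<p,s<\infty$, and suppose that $0<M(|g|^s)<\infty$ almost everywhere. Then
\begin{equation}\label{normalizedbound}
\left\|\frac{\Ml(f,g)}{M(|g|^s)^{1/s}}\right\|_p\lesssim\|f\|_p,
\end{equation}
with a constant independent of $g$.
\end{thm}

The method also gives information when one exponent equals $1$. Vergara \cite{Vergara} showed that every strong bound of this kind fails, including those conjectured in \cite[Remark 2]{BF}. Lee, Li, Wen and Wu \cite{LLWW} showed that the weak bound fails on $L^1\times L^1$. The weak bound turns out to hold at all the other points (see Figure \ref{region}).

\begin{thm}[Weak type bounds on the boundary]\label{boundary}
Let $d\geq2$ and $1<p<\infty$. Then \eqref{normalizedbound} also holds with $s=1$. Consequently, $\Ml$ is bounded from $L^p\times L^1$ and from $L^1\times L^p$ into $L^{r,\infty}$, where $\frac1r=1+\frac1p$.
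\end{thm}

\begin{rem}
For $p>\frac{d}{d-1}$ these weak bounds follow from the pointwise inequality in \cite{JL}. We have not found the whole range $p>1$, $d\geq 2$ in the literature; earlier statements about the boundary are reviewed in \cite[Section 5]{Vergara}. Theorem \ref{boundary} relies on one deeper cited estimate, and it plays no part in the proofs of Theorems \ref{main} and \ref{normalized}.
\end{rem}

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.85]
\fill[blue!10!white] (0,0) rectangle (3,3);
\draw[->] (-0.2,0)--(3.6,0) node[right] {$\frac1p$};
\draw[->] (0,-0.2)--(0,3.6) node[left] {$\frac1q$};
\draw (3,-0.35) node {$1$};
\draw (-0.35,3) node {$1$};
\draw[blue,line width=1pt] (0,3)--(0,0)--(3,0);
\draw[dashed,purple,line width=1pt] (0,3)--(3,3)--(3,0);
\draw[purple,fill=white] (3,3) circle (2.5pt);
\end{tikzpicture}
\end{center}
\caption{Strong bounds for $\Ml$ hold in the shaded square off the dashed edges. On those edges only weak bounds hold, except at $(1,1)$, where they fail too.}
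\label{region}
\end{figure}

The proof of Theorem \ref{normalized} rests on three observations. First, for fixed $w\geq0$ the linear operators $h\mapsto\A_t(h,w)/Mw$ are uniformly bounded on every $L^p$. Second, a frequency piece of $f$ is dominated by a truncated maximal function, which is monotone in the scale. Its increments telescope, so a frequency $2^n$ times the natural one costs only a factor $n$ in the supremum over scales. Third, H\"older's inequality in the radial variable, applied at each point $x$, splits off a factor that does not involve $g$ and decays exponentially in $n$.

Several ingredients come from earlier work. The slicing of $S^{2d-1}$ was used in \cite{JL}. Its polar form \eqref{product}, and the idea of extracting decay from it by Plancherel's theorem, are from \cite{BF}. The fact that $y-z$ has a bounded density underlies the $L^1\times L^1\to L^1$ bound in \cite{IPS}. Playing a polynomial loss on $L^p$ against an exponential gain on $L^2$ is a standard approach to the linear lacunary theorem; see \cite[Section 2]{KLM} and \cite{RS}. Our loss of $n$ is an analogue of the logarithmic bound for shifted maximal functions (see \cite{Muscalu}), and telescoping a running maximum is familiar from the Davis decomposition of martingales \cite{Davis}. To our knowledge, the reduction to \eqref{normalizedbound} and the proof given here are new.

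\medskip
\textbf{Plan of the article.} Section \ref{preliminaries} collects elementary facts about the sphere and the maximal function. Section \ref{pieces} contains three short estimates, which are assembled in Section \ref{proofmain} to prove Theorems \ref{normalized} and \ref{main}. Section \ref{proofboundary} proves Theorem \ref{boundary}. The triangle averages and degenerate surfaces also studied in \cite{BF} are not considered here.

\medskip
\textbf{Notation.} We always assume $d\geq2$, and all functions are Borel measurable. The surface measures $\sigma$ on $S^{2d-1}$ and $\sigma_{d-1}$ on $S^{d-1}$ have mass one. Implicit constants in $\lesssim$ depend only on $d$ and the exponents. We write $\langle\lambda\rangle=\sqrt{1-\lambda^2}$ and $s'=s/(s-1)$. The truncated and the usual maximal functions are
$$M_tf(x)=\sup_{\rho\geq t}\frac{1}{|B(x,\rho)|}\int_{B(x,\rho)}|f|,\qquad Mf=\sup_{t>0}M_tf.$$

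\section{Preliminary facts}\label{preliminaries}

\subsection{Elementary facts about \texorpdfstring{$\A_t$}{the averages}}

In the coordinates $(y,z)=(\omega\sin\theta,\omega'\cos\theta)$, with $\omega,\omega'\in S^{d-1}$ and $0<\theta<\pi/2$, the measure $\sigma$ is a multiple of $(\sin\theta\cos\theta)^{d-1}d\theta\,d\sigma_{d-1}(\omega)\,d\sigma_{d-1}(\omega')$. Setting $\lambda=\sin\theta$ gives
\begin{equation}\label{polar}
\int F\,d\sigma=\int_0^1\iint F(\lambda\omega,\langle\lambda\rangle\omega')\,d\sigma_{d-1}(\omega)\,d\sigma_{d-1}(\omega')\,dm(\lambda),
\end{equation}
where $dm(\lambda)=c_d\lambda^{d-1}\langle\lambda\rangle^{d-2}d\lambda$ is a probability measure. In particular,
\begin{equation}\label{product}
\A_t(f,g)(x)=\int_0^1A_{t\lambda}f(x)\,A_{t\langle\lambda\rangle}g(x)\,dm(\lambda).
\end{equation}
Since $d\geq 2$, formula \eqref{polar} also shows that for $h\geq0$
\begin{equation}\label{marginal}
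\int h(y)\,d\sigma(y,z)=c_d'\int_{B(0,1)}h(y)(1-|y|^2)^{\frac{d-2}{2}}dy\lesssim\int_{B(0,1)}h.
\end{equation}
The measure $\sigma$ is invariant under $O(2d)$, so \eqref{marginal} remains true with $h(z)$ or $h((y-z)/\sqrt2)$ on the left. It follows that $\A_t(f,g)$ is unaffected by changing $f$ or $g$ on a null set, and that
\begin{equation}\label{oneinput}
\A_t(|g|,1)=\A_t(1,|g|)\lesssim Mg.
\end{equation}

If $|y|\leq1$ and $\rho\geq t$, then $B(x-ty,\rho)\subset B(x,2\rho)$. Hence $M_tf(x-ty)\leq2^dMf(x)$, and \eqref{oneinput} yields
\begin{equation}\label{coarse}
\A_t(M_tf,|g|)\lesssim Mf\cdot Mg.
\end{equation}

\subsection{Standard tools}

Besides Plancherel's theorem, the proof of Theorem \ref{main} uses the following textbook facts; see \cite[Section 2.1, Appendix B and Theorem 1.3.2]{Grafakos}.
\begin{enumerate}
\item[(a)] $M$ is of weak type $(1,1)$ and is bounded on $L^p$ for $1<p\leq\infty$. For $f\in L^p$, convolutions of $f$ with a Schwartz approximate identity converge to $f$ almost everywhere.
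\item[(b)] $|\hat\sigma_{d-1}(\xi)|\lesssim|\xi|^{-\frac{d-1}{2}}$.
\item[(c)] (Marcinkiewicz) Suppose a sublinear operator has norms $N_0$ on $L^{p_0}$ and $N_1$ on $L^{p_1}$, where $p_0\neq p_1$. If $0<\theta<1$ and $\frac1p=\frac{1-\theta}{p_0}+\frac{\theta}{p_1}$, then its norm on $L^p$ is $\lesssim N_0^{1-\theta}N_1^\theta$.
\end{enumerate}

\section{Decomposition of one input and bounds for the pieces}\label{pieces}

Fix a Schwartz function $\varphi$ with $\hat\varphi(\xi)=1$ for $|\xi|\leq1$ and $\hat\varphi(\xi)=0$ for $|\xi|\geq2$. Put $\varphi_j(x)=2^{jd}\varphi(2^jx)$ and $\psi_j=\varphi_j-\varphi_{j-1}$, so that $\hat\psi_j$ is supported in $\{2^{j-1}\leq|\xi|\leq2^{j+1}\}$. By the rapid decay of $\varphi$,
\begin{equation}\label{domination}
|f*\varphi_j(x)|+|f*\psi_j(x)|\lesssim\sum_{i\geq0}\frac{2^{-i}}{|B(x,2^{i-j})|}\int_{B(x,2^{i-j})}|f|\lesssim M_{2^{-j}}f(x).
\end{equation}

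Fix also a function $w\geq0$ with $0<Mw<\infty$ almost everywhere. Then $w$ is locally integrable and $Mw>0$ everywhere. Consider the positive linear operators
$$T_th=\frac{\A_t(h,w)}{Mw},\qquad t>0.$$
None of the constants below depends on $w$.

\begin{prop}[A single scale]\label{single}
For $1\leq p<\infty$ and $t>0$, one has $\|T_th\|_p\lesssim\|h\|_p$.
\end{prop}

\begin{proof}
We may take $h\geq0$. H\"older's inequality and \eqref{oneinput} give
$$(T_th)^p\leq(T_t1)^{p-1}T_t(h^p)\lesssim T_t(h^p),$$
so it suffices to treat $p=1$. By Tonelli's theorem and the translation $x\mapsto x+ty$,
$$\int_{\R^d}T_th=\int_{\R^d}h(x)\int\frac{w(x+t(y-z))}{Mw(x+ty)}\,d\sigma(y,z)\,dx.$$
Let $a(x)$ be the mean of $w$ over $B(x,2t)$. This ball lies in $B(x+ty,3t)$, so $Mw(x+ty)\gtrsim a(x)$. On the other hand, \eqref{marginal} in the variable $v=(y-z)/\sqrt2$ gives
\begin{equation}\label{difference}
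\int w(x+t(y-z))\,d\sigma(y,z)\lesssim\int_{B(0,1)}w(x+\sqrt2\,tv)\,dv\lesssim a(x).
\end{equation}
Thus the inner integral is $\lesssim1$; it vanishes if $a(x)=0$.
\end{proof}

For $n\geq1$, the pieces $f*\psi_{l+n}$ will be controlled at all the scales $2^{-l}$ by the two functions
$$H_nf=\sup_{l\in\Z}T_{2^{-l}}(M_{2^{-l-n}}f),\qquad
G_nf=\sup_{l\in\Z}\int_0^1|A_{2^{-l}\lambda}(f*\psi_{l+n})|\,dm(\lambda).$$

\begin{prop}[Telescoping the scales]\label{telescoping}
For $1<p<\infty$, one has $\|H_nf\|_p\lesssim n\|f\|_p$.
\end{prop}

\begin{proof}
Let $f\in L^p$ and $h_l=M_{2^{-l-n}}f-M_{2^{-l}}f$. For each $x$, the sequence $l\mapsto M_{2^{-l}}f(x)$ is finite, nondecreasing and lies between $0$ and $Mf(x)$. Since $h_l(x)$ is a sum of $n$ consecutive increments of this sequence,
$$h_l\geq0\qquad\text{and}\qquad\sum_{l\in\Z}h_l\leq n\,Mf.$$
By \eqref{coarse} we have $T_{2^{-l}}(M_{2^{-l}}f)\lesssim Mf$, and therefore $H_nf\lesssim Mf+\sup_lT_{2^{-l}}h_l$. Proposition \ref{single} gives
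$$\Big\|\sup_lT_{2^{-l}}h_l\Big\|_p^p\leq\sum_l\|T_{2^{-l}}h_l\|_p^p\lesssim\int\sum_lh_l^p\leq\int\Big(\sum_lh_l\Big)^p\leq n^p\|Mf\|_p^p,$$
and the claim follows from (a).
\end{proof}

\begin{prop}[Decay]\label{decay}
For $1<p<\infty$ there is $\delta=\delta(d,p)>0$ such that $\|G_nf\|_p\lesssim2^{-\delta n}\|f\|_p$.
\end{prop}

\begin{proof}
By \eqref{product}, \eqref{oneinput} and \eqref{domination},
$$G_nf\leq\sup_l\A_{2^{-l}}(|f*\psi_{l+n}|,1)\lesssim M(Mf).$$
So the sublinear operators $G_n$ are bounded on each $L^p$, $p>1$, uniformly in $n$. By (c), it is enough to prove decay for $p=2$. The Cauchy--Schwarz inequality, Plancherel's theorem and (b) give
\begin{align*}
\|G_nf\|_2^2&\leq\sum_l\int_0^1\|A_{2^{-l}\lambda}(f*\psi_{l+n})\|_2^2\,dm(\lambda)\\
&\lesssim\int_0^1\frac{dm(\lambda)}{(2^n\lambda)^{d-1}}\sum_l\|f*\psi_{l+n}\|_2^2\lesssim2^{-n(d-1)}\|f\|_2^2,
\end{align*}
because $dm(\lambda)\leq c_d\lambda^{d-1}d\lambda$ and the supports of the $\hat\psi_j$ have bounded overlap.
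\end{proof}

\section{Proof of the bounds for the lacunary maximal function}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{normalized}]
We may assume that $f,g\geq0$ and, by monotone convergence, that $f\in L^p$ is bounded. We apply Section \ref{pieces} with $w=g^s$.

For each $l$, the functions $f*\varphi_{l+N}=f*\varphi_l+\sum_{n=1}^Nf*\psi_{l+n}$ are uniformly bounded and tend to $f$ almost everywhere as $N\to\infty$. Since $g$ is locally integrable, \eqref{marginal} and dominated convergence allow us to pass to the limit inside $\A_{2^{-l}}(\cdot,g)(x)$. Estimating the term $f*\varphi_l$ by \eqref{domination} and \eqref{coarse}, we get
\begin{equation}\label{expansion}
\Ml(f,g)\lesssim Mf\cdot Mg+\sum_{n\geq1}\sup_{l\in\Z}|\A_{2^{-l}}(f*\psi_{l+n},g)|.
\end{equation}

Write $t=2^{-l}$ and $u=f*\psi_{l+n}$. At a fixed point $x$, apply H\"older's inequality in \eqref{product} with respect to the measure $|A_{t\lambda}u(x)|\,dm(\lambda)$:
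\begin{align*}
|\A_t(u,g)|&\leq\Big(\int_0^1|A_{t\lambda}u|\,dm\Big)^{1/s'}\Big(\int_0^1|A_{t\lambda}u|\,(A_{t\langle\lambda\rangle}g)^s\,dm\Big)^{1/s}\\
&\leq(G_nf)^{1/s'}\A_t(|u|,w)^{1/s}\\
&\lesssim(G_nf)^{1/s'}(H_nf)^{1/s}(Mw)^{1/s}.
\end{align*}
The second line uses $|A_{t\lambda}u|\leq A_{t\lambda}|u|$, Jensen's inequality $(A_{t\langle\lambda\rangle}g)^s\leq A_{t\langle\lambda\rangle}w$, and \eqref{product}. The third uses \eqref{domination}. Since also $Mg\leq(Mw)^{1/s}$, inequality \eqref{expansion} becomes
$$\frac{\Ml(f,g)}{(Mw)^{1/s}}\lesssim Mf+\sum_{n\geq1}(G_nf)^{1/s'}(H_nf)^{1/s}.$$
By H\"older's inequality and Propositions \ref{telescoping} and \ref{decay}, the $L^p$ norm of the right side is at most
\[
\|Mf\|_p+\sum_{n\geq1}\|G_nf\|_p^{1/s'}\|H_nf\|_p^{1/s}\lesssim\Big(1+\sum_{n\geq1}2^{-\delta n/s'}n^{1/s}\Big)\|f\|_p\lesssim\|f\|_p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
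Suppose first that $p,q<\infty$ and that $g\in L^q$ is nonzero. Choose $1<s<q$. H\"older's inequality, which is valid for every $r>0$, Theorem \ref{normalized} and the boundedness of $M$ on $L^{q/s}$ give
$$\|\Ml(f,g)\|_r\leq\left\|\frac{\Ml(f,g)}{M(|g|^s)^{1/s}}\right\|_p\big\|M(|g|^s)^{1/s}\big\|_q\lesssim\|f\|_p\|g\|_q.$$

By the symmetry of $\Ml$, it remains to consider $q=\infty$. Here \eqref{oneinput} gives $\Ml(f,g)\lesssim\|g\|_\infty Mf$, which implies both \eqref{mainbound} and the weak bound on $L^1\times L^\infty$.

For the failure of the strong bound, let $f$ be the indicator function of $B(0,1)$ and let $g\equiv1$. Given $|x|\geq1$, choose $t\in2^\Z$ with $4|x|\leq t<8|x|$. Then $f(x-ty)=1$ for $y\in B(x/t,1/t)\subset B(0,1/2)$, where the density in \eqref{marginal} is bounded below. Hence $\Ml(f,g)(x)\gtrsim t^{-d}\gtrsim|x|^{-d}$, and $\Ml(f,g)\notin L^1$.
\end{proof}

\section{Proof of the weak type bounds on the boundary}\label{proofboundary}

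When $s=1$ the factor $(G_nf)^{1/s'}$ disappears, so the decay has to come from elsewhere. We use the frequency localized form of the spherical maximal theorem; see \cite[Chapter XI, \S3]{steinbook} for $d\geq3$ and \cite{bourgain,MSS} for $d=2$.

\begin{thm}[Stein, Bourgain]\label{localized}
There is $\varepsilon=\varepsilon(d)>0$ such that
$$\Big\|\sup_{1\leq t\leq2}|A_tu|\Big\|_4\lesssim R^{-\varepsilon}\|u\|_4$$
whenever $R>0$ and $\hat u$ is supported in $\{R/2\leq|\xi|\leq2R\}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{boundary}]
Take $f,g\geq0$ as in Section \ref{proofmain}, but now let $w=g$. By \eqref{expansion},
$$\frac{\Ml(f,g)}{Mg}\lesssim Mf+\sum_{n\geq1}K_nf,\qquad K_nf=\sup_{l\in\Z}|T_{2^{-l}}(f*\psi_{l+n})|.$$
The operator $K_n$ is sublinear and $K_nf\lesssim H_nf$, so its norm on each $L^p$, $1<p<\infty$, is $O(n)$. By (c), it suffices to show that its norm on $L^4$ decays exponentially in $n$. The map $f\mapsto(f*\psi_j)_j$ is bounded from $L^p(\R^d)$ to $L^p(\R^d\times\Z)$ for $p=2$ and $p=\infty$, hence for $p=4$. Replacing the supremum in $l$ by an $\ell^4$ sum, we are reduced to proving, for some $\delta>0$, that
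\begin{equation}\label{goal}
\|T_tu\|_4\lesssim2^{-\delta n}\|u\|_4,\qquad t=2^{-l},\quad u=f*\psi_{l+n}.
\end{equation}

Let $\eta=2^{-2-n/2}$, and split $T_t=T_t'+T_t''$ by restricting $\sigma$ to $|y|\geq\eta$ and to $|y|<\eta$, respectively. By \eqref{polar} and \eqref{oneinput}, $|T_t'u|\lesssim\sup_{\eta\leq\lambda\leq1}|A_{t\lambda}u|$. On each interval $2^i\eta\leq\lambda\leq2^{i+1}\eta$, $i\geq0$, we rescale and apply Theorem \ref{localized} with $R=2^{i+n}\eta$. Summing in $i$ gives
$$\|T_t'u\|_4\lesssim(2^n\eta)^{-\varepsilon}\|u\|_4.$$

For $T_t''$, use \eqref{polar} in the rotated variables $v=(y-z)/\sqrt2$ and $v'=(y+z)/\sqrt2$. For fixed $v$, the variable $v'$ is uniformly distributed on a sphere centered at the origin. The condition $|y|<\eta\leq1/4$ forces $|v'|\geq(|z|-|y|)/\sqrt2\geq1/2$ and $|v'+v|<\sqrt2\,\eta$. It therefore confines $v'$ to a cap of normalized measure $O(\eta^{d-1})=O(\eta)$. Thus \eqref{difference} improves by a factor $\eta$ when $\sigma$ is restricted to $|y|<\eta$, and the proof of Proposition \ref{single} yields
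$$\|T_t''u\|_4\lesssim\eta^{1/4}\|u\|_4.$$
This proves \eqref{goal} with $\delta=\min\{\varepsilon/2,1/8\}$, and with it \eqref{normalizedbound} for $s=1$.

Finally, let $\|f\|_p=\|g\|_1=1$ and $\alpha>0$. Since $r+r/p=1$, up to a null set
$$\{\Ml(f,g)>\alpha\}\subset\{Mg>\alpha^r\}\cup\{\Ml(f,g)/Mg>\alpha^{r/p}\}.$$
Both sets on the right have measure $\lesssim\alpha^{-r}$, by (a) and Chebyshev's inequality. The bound on $L^1\times L^p$ follows by symmetry.
\end{proof}

\end{document}
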